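\documentclass[a4paper,UKenglish]{lipics-v2021}
\nolinenumbers
\hideLIPIcs

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{New Bounds for Plane Hop Spanners in Unit Disk Graphs}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Computational geometry}
\keywords{unit disk graphs, hop spanners, plane graphs, Delaunay paths}

\begin{document}

\maketitle

\begin{abstract}
We construct a unit disk graph in which every crossing-free spanning subgraph stretches some edge to at least $6$ hops.
This settles a question of Dumitrescu, Ghosh and T\'oth [CGTA '22], who proved a lower bound of $4$ and left open whether it can be exceeded.
We also show that every unit disk graph has a crossing-free spanner of hop stretch $92$, improving the bound $341$ of Biniaz [CGTA '20].
The lower bound comes from a potential argument along a zigzag chain of convex pentagons. The upper bound uses Delaunay paths in a greedily chosen subset of the points.
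\end{abstract}

\section{Introduction}

The \emph{unit disk graph} of a finite set $P\subset\R^2$ joins two points whenever their distance is at most $1$. It is the standard model of a wireless network, and it comes with a straight-line drawing that usually has many crossings. Geometric routing protocols rely on a drawing without crossings, so it is natural to ask how many edges can be discarded, and at what cost, to obtain one. When the cost is Euclidean length, the short edges of the Delaunay triangulation already give a constant-factor answer~\cite{LiCW02}; see also the survey~\cite{BoseS13}. We study the cost in hops, for which the Delaunay triangulation can be arbitrarily bad.

\subparagraph*{Hop spanners}
A spanning subgraph $H$ of a graph $G$ is a \emph{$k$-hop spanner} if the endpoints of each edge of $G$ are joined in $H$ by a path of at most $k$ edges. If crossings are allowed, very small values of $k$ are compatible with linear size. Unit disk graphs on $n$ points have $3$-hop spanners with $11n$ edges~\cite{DumitrescuGT22} and $2$-hop spanners with $O(n)$ edges~\cite{ConroyT22}. If we ask for planarity but not for a subgraph, then constant distortion is possible even for string graphs~\cite{ChangCTZ26,Davies25}.

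\subparagraph*{Plane hop spanners}
A hop spanner is \emph{plane} if no two of its straight-line edges cross. Early constructions made only a backbone of the network plane~\cite{AlzoubiLWWF03,GaoGHZZ05}. Catusse, Chepoi and Vax\`es~\cite{CatusseCV10} were the first to show that every unit disk graph has a plane $k$-hop spanner for a constant $k$, namely $449$. Biniaz~\cite{Biniaz20} simplified the construction and lowered the constant to $341$.

From below, Dumitrescu, Ghosh and T\'oth~\cite{DumitrescuGT22} showed that some point sets on a circle need $4$ hops, and that $4$ hops always suffice for points on a circle. They left open whether any point set needs $5$. To our knowledge, $4$ and $341$ are the best bounds previously known.

\subparagraph*{Our results}
We answer their question by showing that even $5$ hops are not enough, and we also improve the upper bound. As in~\cite{Biniaz20,DumitrescuGT22}, a point set is in \emph{general position} only if no three of its points are collinear, and we require nothing more.

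\begin{theorem}\label{thm:lower}
There is a point set in general position whose unit disk graph has no plane $5$-hop spanner.
\end{theorem}

\begin{theorem}\label{thm:upper}
The unit disk graph of every point set in general position has a plane $92$-hop spanner.
\end{theorem}

We do not determine the optimal constant, which now lies between $6$ and $92$.

\subparagraph*{A first attempt}
The lower bound of~\cite{DumitrescuGT22} exploits crossings among points in convex position. To go further, we combine these with edges that every spanner must contain. A vertex of degree one forces its edge into the spanner, and that edge then blocks every edge crossing it. Using such edges, we can line up convex pentagons so that a plane spanner must pass from each pentagon to the next along one prescribed path, which we call a link.

The three middle vertices of a pentagon will form a tight cluster, and consecutive clusters will be adjacent. Travelling from a cluster to the two ends of its pentagon costs $4$ hops in total. If every link is a single edge, the average cost of going from one cluster to the next is therefore about $5$. To reach $6$ we need three links that consist of two edges. There are two obstacles.

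\begin{enumerate}
\item
The forced edges around a two-edge link must not create new adjacencies. We achieve this by bending the chain at the link and placing the two neighbouring clusters close to it. Between consecutive two-edge links, the clusters must then move gradually from the near end of their pentagons to the far end.
\item
Along a straight line this is impossible. Each pentagon is longer than $1$, while consecutive clusters are at most $1$ apart, so the clusters can only fall behind. We instead follow a slight zigzag. The segment between two clusters then cuts a corner, and the tiny gains add up over a long chain.
\end{enumerate}

For the upper bound we follow the outline of Biniaz~\cite{Biniaz20}: select a skeleton $S\subseteq P$, join it by short Delaunay edges, and attach the other points as leaves. His skeleton has up to $20$ points in each cell of a grid. We use no grid. In the spirit of the greedy spanner~\cite{AlthoferDDJS93}, we add a point only when it bypasses a long detour, and we prove that this leaves at most $11$ points in any disk of diameter $1$. We also need a different rule for attaching the leaves.

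\section{Preliminaries}

\subparagraph*{Unit disk graphs and crossings}
We write $|uv|$ for Euclidean distance, $G=G(P)$ for the unit disk graph of $P$, and $d_H$ for hop distance in a graph $H$. Two segments \emph{cross} if they meet in exactly one point and this point is interior to both. All disks are closed.

\subparagraph*{Perturbations}
Scale $P$ by a factor slightly below $1$, so that edges become shorter than $1$ and non-edges stay longer than $1$. A sufficiently small perturbation then preserves $G(P)$ and the orientation of every non-collinear triple. In particular, it preserves crossings and strictly convex position. If $P$ is in general position, it also creates no new crossing. We can choose the perturbation so that the resulting set is \emph{generic}, meaning that no three points are collinear, no four are cocircular, and no two are at distance exactly $1$. Hence we may ignore general position when proving Theorem~\ref{thm:lower}, and assume that $P$ is generic when proving Theorem~\ref{thm:upper}.

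\subparagraph*{Delaunay paths}
Let $S$ be generic, and let $T\subseteq S$ have one or two points. A \emph{witness disk} for $T$ is a disk $E$ of diameter at most $1$ such that $E\cap S=T$ and $T$ lies on the boundary of $E$. Let $A(S)$ be the graph on $S$ whose edges are the pairs that have a witness disk. It is a subgraph of $G(S)$, and is the graph of an $\alpha$-complex~\cite{EdelsbrunnerKS83}.

The next lemma describes the classical Delaunay path~\cite{DobkinFS90,DickersonD90,CabelloJ15}. Rerouting edges along such paths to avoid crossings is a technique that also appears in~\cite{Biniaz20,HarbHZ24}. We give the short proof because we need the bound on the witness disks.

\begin{lemma}\label{lem:delaunay}
If $p,q\in S$ and $|pq|<1$, then $A(S)$ has a path from $p$ to $q$ whose vertices all lie in the disk with diameter $pq$.
\end{lemma}
\begin{proof}
For a point $z$ of the segment $pq$, let $E_z$ be the largest disk centred at $z$ that has no point of $S$ in its interior. Its radius is at most $\min(|zp|,|zq|)$, so it lies in the disk with diameter $pq$. As $z$ moves from $p$ to $q$, its nearest point of $S$ changes finitely many times, starting with $p$ and ending with $q$. At a change from $w$ to $w'$, the boundary of $E_z$ contains $w$, $w'$ and at most one more point of $S$. Moving the centre slightly along the bisector of $ww'$, if necessary, gives a witness disk for $\{w,w'\}$.
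\end{proof}

\subparagraph*{Packing}
We use the optimal packing of twelve congruent circles in a circle.

\begin{theorem}[Fodor~\cite{Fodor00}]\label{thm:fodor}
The smallest disk containing $12$ points with pairwise distances at least $1$ has radius $1.5148\ldots$ In particular, a disk of radius $3/2$ contains at most $11$ such points.
\end{theorem}

\section{Unit disk graphs that need six hops}

In this section we prove Theorem~\ref{thm:lower}. We first isolate the combinatorial obstruction, and then realize it in the plane.

\subsection{Chains of pentagons}

A \emph{pentagon} is a sequence $(L,c_1,c_2,c_3,R)$ of points in strictly convex position, in this cyclic order, with $|LR|>1$. We call $c_1,c_2,c_3$ its \emph{middle points}.

A \emph{chain} is a point set $P$ made of disjoint pentagons $Q_1,\dots,Q_m$, links between them, and further points called \emph{tips}. Write $L_j$ and $R_j$ for the first and last points of $Q_j$. The $j$th \emph{link} is a path from $R_j$ to $L_{j+1}$. It is either \emph{short}, with one edge, or \emph{long}, with two edges and a new point between them. We require the following.

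\begin{description}
\item[(C1)] Each middle point of $Q_j$ is adjacent in $G(P)$ to each middle point of $Q_{j+1}$.
\item[(C2)] Each tip has exactly one neighbour in $G(P)$, which is not a tip. We call this neighbour its \emph{base}, and the edge between them a \emph{spike}.
\item[(C3)] Each edge of $G(P)$ between two non-tips lies within a pentagon, belongs to a link, or crosses a spike.
\end{description}

\begin{lemma}\label{lem:chain}
If a chain $P$ has at least three long links, then $G(P)$ has no plane $5$-hop spanner.
\end{lemma}
\begin{proof}
Suppose $H$ is a plane $5$-hop spanner. By (C2) it contains every spike, so by (C3) each of its other edges lies within a pentagon or on a link. It follows that a simple path in $H$ between two points of one pentagon stays inside that pentagon. It also follows that a path from $Q_j$ to $Q_{j+1}$ traverses the whole $j$th link.

Let $\lambda_j$ be the largest distance in $H$ from $L_j$ to a middle point of $Q_j$, and define $\rho_j$ in the same way for $R_j$. We claim that
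\begin{equation}\label{eq:pentagon}
\lambda_j+\rho_j\ge 4 .
\end{equation}
This is clear unless one of the two numbers is $1$, so by symmetry assume $\rho_j=1$. Write $Q_j=(L,c_1,c_2,c_3,R)$. Then $H$ contains $Rc_1$ and $Rc_2$. The first of these edges crosses $Lc_2$ and $Lc_3$, and the second crosses $c_1c_3$. Since $LR$ is not an edge of $G(P)$, any path from $L$ to $c_3$ starts with $Lc_1$ and needs at least two more edges. Thus $\lambda_j\ge3$, which proves \eqref{eq:pentagon}.

Let $\kappa_j\in\{1,2\}$ be the number of edges of the $j$th link. The middle points that attain $\rho_j$ and $\lambda_{j+1}$ are adjacent by (C1), so
\[
\rho_j+\kappa_j+\lambda_{j+1}\le 5 .
\]
As $\rho_j\ge1$, this gives $\lambda_{j+1}\le2$ at the first long link. Together with \eqref{eq:pentagon}, it also gives $\lambda_{j+1}\le\lambda_j+1-\kappa_j$. So the sequence $\lambda_j$ never increases, and it drops at every long link. After the third long link it is at most $0$, which is impossible.
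\end{proof}

\subsection{A zigzag block}

We now build a block $X$ of pentagons joined by short links, with half of a long link at each end. Angles are in radians. Set
\[
\theta=0.02,\qquad \tau=\arcsin(1/8),\qquad \eps=\frac{0.8}{N-2},
\]
where the integer $N$ is large enough that
\begin{equation}\label{eq:N}
(1+2\eps)^2-\frac{1-\cos\theta}{50}<1 .
\end{equation}

Let $\beta_j=\theta$ for odd $j$ and $\beta_j=2\theta$ for even $j$. Starting from any point $B_0$, define a descending zigzag by
\[
B_j=B_{j-1}+(1+\eps)(\cos\beta_j,\,-\sin\beta_j),\qquad 1\le j\le N .
\]
Let $C_j$ be the point of the segment $B_{j-1}B_j$ at distance $0.1+(j-1)\eps$ from $B_{j-1}$. Then $|B_0C_1|=|C_NB_N|=0.1$, and every $C_j$ is at least $0.1$ from both ends of its segment. Put $a=|C_jB_j|$ and $b=|B_jC_{j+1}|$, so that $a+b=1+2\eps$. The zigzag turns by $\theta$ at $B_j$, and \eqref{eq:N} gives
\begin{equation}\label{eq:drift}
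|C_jC_{j+1}|^2=(a+b)^2-2ab(1-\cos\theta)<1 .
\end{equation}

With $N$ fixed, choose a sufficiently small $\delta>0$. The block $X$ consists of the following points.

\begin{itemize}
\item The ends of the pentagons: $L_1=B_0$, $R_N=B_N$, and $R_j=B_j-(\delta,0)$ and $L_{j+1}=B_j+(\delta,0)$ for $1\le j<N$.
\item For each $j$, three middle points within $2\delta$ of $C_j$, taken on a very flat circular arc from $L_j$ to $R_j$. Since $|L_jR_j|\ge1+\eps-2\delta>1$, this gives a pentagon $Q_j$.
\item A tip $L_j-(0,1)$ with base $L_j$, and a tip $R_j+(0,1)$ with base $R_j$, for each $j$. We call these tips \emph{vertical}.
\item Two points $O^-=B_0-(0.39,0)$ and $O^+=B_N+(0.39,0)$, which are the bases of the tips $O^-+e$ and $O^+-e$, where $e=(\sin\tau,\cos\tau)$.
\end{itemize}

Let $\ell^-$ and $\ell^+$ be the lines through $O^-$ and $O^+$ parallel to $e$. A half-turn exchanges the roles of $L$ and $R$, and of $\ell^-$ and $\ell^+$. All estimates below are invariant under this exchange, so we verify them for one side only.

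We call the non-tips of $X$, ordered from left to right, the \emph{rail}. For small $\delta$ the following two facts are immediate from the construction.

\begin{description}
\item[(F1)] Let $z$ precede $z'$ on the rail, and suppose they are not both middle points of the same pentagon. Then $z'-z$ points below the horizontal by an angle in $[0,0.045]$. The angle is $0$ only for the pairs $(O^-,L_1)$, $(R_j,L_{j+1})$ and $(R_N,O^+)$.
\item[(F2)] Each base is more than $0.09$ from every other rail point, except for the pairs $(R_j,L_{j+1})$.
\end{description}

\begin{lemma}\label{lem:tips}
Each tip of $X$ is at distance greater than $1$ from every other point of $X$ except its base.
\end{lemma}
\begin{proof}
Let $x$ be a tip with base $y$, and let $z\ne y$ be a rail point. Put $\varphi=\angle xyz$. Since $|xy|=1$,
\[
|xz|^2-1=|yz|\,\bigl(|yz|-2\cos\varphi\bigr).
\]
Suppose $x$ is vertical. Then $\cos\varphi<0.045$ by (F1). By (F2), either $|yz|>0.09$, or $\{y,z\}=\{R_j,L_{j+1}\}$ and $\cos\varphi=0$. In both cases $|xz|>1$.

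Now suppose $y=O^+$. Then $z-y$ has direction $(-\cos\beta,\sin\beta)$ for some $\beta\in[0,0.045]$. As $\tau>0.125$, we have
\begin{equation}\label{eq:tilt}
\cos\varphi=\sin(\tau-\beta)\in(0,1/8] .
\end{equation}
Since $|yz|\ge0.39>1/4$, again $|xz|>1$.

It remains to compare two tips. Two vertical tips on the same side of the rail are as far apart as their bases, hence at least $1+\eps-2\delta>1$ apart. Consider two vertical tips on opposite sides. If their bases lie near the same $B_j$ or near two consecutive ones, then their heights differ by more than $1.9$. Otherwise their abscissae differ by more than $1.9$. Finally, the tip of $O^+$ is $B_N+(0.265,-\cos\tau)$. It lies more than $1.9$ below the tip of $R_N$, and more than $1.2$ to the right of all other tips.
\end{proof}

\begin{lemma}\label{lem:depth}
All points of $X$, except $O^\pm$ and their tips, lie strictly between $\ell^-$ and $\ell^+$. Each vertical tip is more than $1/2$ from both lines. The points $C_1$ and $C_N$ are less than $0.49$ from $\ell^-$ and $\ell^+$, respectively.
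\end{lemma}
\begin{proof}
The signed distance of $z$ from $\ell^+$ is $h(z)=\langle O^+-z,(\cos\tau,-\sin\tau)\rangle$, and $\cos\tau=0.9921\ldots$ We have
\begin{align*}
h(R_N)&=0.39\cos\tau=0.3869\ldots,\\
h\bigl(R_N+(0,1)\bigr)&=h(R_N)+1/8>0.51,\\
h(C_N)&=h(R_N)+0.1\cos(\tau-\beta_N)<0.49 .
\end{align*}
The function $h$ increases as we walk backwards along the zigzag, and $h(B_{N-1})>1.37$. A vertical unit step changes $h$ by $1/8$, so every other vertical tip has $h>1.2$.
\end{proof}

\begin{lemma}\label{lem:skip}
Let $z,z'$ be rail points with $|zz'|\le1$, and suppose that some $L_j$ or $R_j$ lies strictly between them on the rail. Then $zz'$ crosses a spike.
\end{lemma}
\begin{proof}
By symmetry, assume that $z,R_j,z'$ appear in this order. By (F1), the point $z$ is strictly higher than $R_j$, and the segment $zz'$ descends by less than $1$ in total. If it passes strictly above $R_j$, it crosses the upward spike of $R_j$. Otherwise $z'$ is strictly lower than $R_j$. Then $j<N$ and $z'$ comes after $L_{j+1}$, which is level with $R_j$. So the segment passes strictly below $L_{j+1}$ and crosses its downward spike.
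\end{proof}

\subsection{Joining four blocks}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemma~\ref{lem:depth}, the block $X$ lies in the strip bounded by $\ell^-$ and $\ell^+$. Reflect the strip and the block across $\ell^+$, then reflect the new copy across its other boundary line, and do so once more. This gives four copies of $X$ in four consecutive strips. Two consecutive copies share one base and its tip on their common line. Discard the points on the two outermost lines, and let $P$ be the resulting set.

The set $P$ has $4N$ pentagons, which we read in order along the rail. Within a copy they are joined by short links. Each of the three shared bases is the middle of a long link. We check the three conditions.

\emph{Condition (C1).} Within a copy it follows from \eqref{eq:drift}. Across a long link, the two clusters lie near $C_1$ or $C_N$ and its mirror image. These are less than $0.98$ apart by Lemma~\ref{lem:depth}.

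\emph{Condition (C2).} Let $x$ be a tip with base $y$, and let $z\in P\setminus\{x,y\}$. Fold the strips onto one that contains $x$ and $y$. Folding does not increase distances. So if the image of $z$ is neither $x$ nor $y$, then $|xz|>1$ by Lemma~\ref{lem:tips}. Otherwise $z$ is another copy of $x$ or of $y$, and there are two cases.
\begin{itemize}
\item The tip $x$ is a copy of a vertical tip. It is more than $1/2$ from the boundary of its strip, so all other copies of $x$ are more than $1$ away. Both $x$ and $y$ are interior to the strip, so all other copies of $y$ are strictly farther from $x$ than $y$ is.
\item The points $x$ and $y$ lie on a boundary line. Then their other copies are at least two strip widths away.
\end{itemize}

\emph{Condition (C3).} Let $zz'$ be an edge between non-tips that is neither within a pentagon nor on a link. If $z$ and $z'$ belong to a common copy of $X$, then Lemma~\ref{lem:skip} applies. Otherwise, since the strips are wider than $1$, they lie strictly on opposite sides of one shared line. By symmetry we may take this line to be $\ell^+$.

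Project $z$ orthogonally onto $\ell^+$. By \eqref{eq:tilt}, the projection lies strictly on the same side of $O^+$ as the tip. Since $z$ is within distance $1$ of $\ell^+$, the projection is at most $\tan\tau<1$ from $O^+$. So it is an interior point of the spike of $O^+$. By mirror symmetry the same holds for $z'$, and hence $zz'$ crosses this spike.

Thus $P$ is a chain with three long links. A perturbation puts it in general position and preserves this structure, and Lemma~\ref{lem:chain} finishes the proof.
\end{proof}

\section{Sparse skeletons in unit disk graphs}

We turn to the upper bound, and from now on $P$ is generic. For $S\subseteq P$, let $d_S$ be the hop distance in $G(S)$, which is infinite between different components. For $u\in P$, let $N_S[u]$ be the set of points of $S$ within Euclidean distance $1$ of $u$.

\begin{lemma}[Skeleton Lemma]\label{lem:skeleton}
There is a set $S\subseteq P$ with the following properties.
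\begin{enumerate}
\item $N_S[u]\neq\emptyset$ for every $u\in P$.
\item If $uv$ is an edge of $G$, $a\in N_S[u]$ and $b\in N_S[v]$, then $d_S(a,b)\le9$.
\item Every disk of diameter at most $1$ contains at most $11$ points of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with a maximal independent set $S$ of $G$, which gives property~1. Then apply the following rules for as long as possible, always preferring the first.

\begin{description}
\item[Rule 1.] If some $u\notin S$ has $a,b\in N_S[u]$ with $d_S(a,b)>5$, add $u$.
\item[Rule 2.] If some edge $uv$ has $a\in N_S[u]$ and $b\in N_S[v]$ with $d_S(a,b)>9$, add $u$ and then $v$.
\end{description}

Whenever Rule~1 is not applicable, we have
\begin{equation}\label{eq:five}
d_S(a,b)\le5\qquad\text{for all $w\in P$ and all $a,b\in N_S[w]$.}
\end{equation}
(For $w\in S$ there is a path through $w$.) This has two consequences for an application of Rule~2.

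First, neither $u$ nor $v$ is already in $S$. For example, $u\in S$ would give $u\in N_S[v]$ and $d_S(a,b)\le1+5$. So each step enlarges $S$, the process ends, and the final set has property~2.

Second, just after $u$ is added, its distance to $b$ in $G(S\cup\{u\})$ is
\[
1+\min_{a'\in N_S[u]}d_S(a',b)\ \ge\ 1+(10-5)=6 .
\]
Both $u$ and $b$ are neighbours of $v$, so adding $v$ is an instance of Rule~1. Hence every point outside the initial set enters either by Rule~1, or as the first point of Rule~2.

To prove property~3, fix a disk $D$ of diameter at most $1$. Let $y_1,\dots,y_m$ be the points of the final set in $D$, in the order in which they entered. They are pairwise adjacent, so only $y_1$ can belong to the initial independent set. We will choose a \emph{partner} $x_i$ for each $y_i$ such that
\begin{itemize}
\item $|x_iy_i|\le1$,
\item $x_i$ is in $S$ by the time $y_{i+1}$ enters (if $i<m$), and
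\item $|x_ix_j|>1$ for all $j<i$.
\end{itemize}
The partners lie within distance $3/2$ of the centre of $D$, so Theorem~\ref{thm:fodor} will give $m\le11$.

Put $x_1=y_1$. For $i\ge2$, let $S$ denote the current set just before $y_i$ enters, and put
\[
K=\{y_1,\dots,y_{i-1}\},\qquad Z=\bigcup_{y\in K}N_S[y] .
\]
The set $Z$ contains $K$ and all earlier partners. Call a point \emph{far} if its Euclidean distance from every point of $Z$ exceeds $1$. A point of $S$ that is not far is within two hops of the clique $K$ in $G(S)$. We will choose $x_i$ to be far, which ensures the third condition.

Suppose $y_i$ enters by Rule~1, because of $a,b\in N_S[y_i]$. If neither were far, then $d_S(a,b)\le2+1+2=5$. So one of them is far, and we take it as $x_i$.

Suppose instead that $y_i=u$ is the first point of Rule~2, with $v,a,b$ as in the rule. If $a$ is far, take $x_i=a$. Otherwise $d_S(a,z)\le2+1+1=4$ for every $z\in Z$. If some $z\in Z$ were in $N_S[v]$, then \eqref{eq:five} would give
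\[
d_S(a,b)\le d_S(a,z)+d_S(z,b)\le4+5=9,
\]
a contradiction. So $v$ is far, and we take $x_i=v$. In particular $|vy_1|>1$, so $v\notin D$. As $v$ enters immediately after $u$, it enters before $y_{i+1}$.
\end{proof}

\section{Constructing the plane 92-hop spanner}

\subsection{Attaching the remaining points}

A point outside $S$ cannot simply be joined to its nearest point of $S$, because this edge may cross an edge of $A(S)$. We choose its neighbour by a power diagram~\cite{Aurenhammer87} of witness disks instead.

\begin{lemma}\label{lem:attach}
Let $S\subseteq P$ satisfy $N_S[u]\ne\emptyset$ for all $u\in P$. Then we can choose $\sigma(u)\in N_S[u]$ for each $u\in P\setminus S$ so that $A(S)$ and the edges $u\sigma(u)$ together form a plane graph.
\end{lemma}
\begin{proof}
We form a finite family $\mathcal F$ of witness disks. For each edge of $A(S)$, include one witness disk. For each $u\in P\setminus S$, let $s$ be a nearest point of $S$, and include the disk with diameter $us$. This is a witness disk for $\{s\}$, and it contains $u$.

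For a disk $E$ with centre $c$ and radius $r$, let $\pi_E(z)=r^2-|zc|^2$. For $u\in P\setminus S$, choose $E(u)\in\mathcal F$ to maximize $\pi_{E(u)}(u)$. Some disk of $\mathcal F$ contains $u$, so the maximum is nonnegative and $u\in E(u)$. Let $\sigma(u)$ be a nearest point to $u$ among the one or two points of $S\cap E(u)$. Then $|u\sigma(u)|\le1$.

Assign a disk $E_f\in\mathcal F$ to each edge $f$: its chosen witness disk if $f\in A(S)$, and $E(u)$ if $f=u\sigma(u)$. At each endpoint $z$ of $f$, the disk $E_f$ maximizes $\pi_E(z)$ over $E\in\mathcal F$. For $z\notin S$ this is the definition. For $z\in S$ we have $\pi_{E_f}(z)=0$, and no disk of $\mathcal F$ has $z$ in its interior.

Suppose that two edges $f$ and $f'$ cross. There are two cases.
\begin{enumerate}
\item
$E_f\ne E_{f'}$. Then $g=\pi_{E_f}-\pi_{E_{f'}}$ is an affine function that is not identically zero. It is nonnegative on $f$ and nonpositive on $f'$, so it vanishes at the crossing point. This point is interior to both segments, so $g$ vanishes on all of $f$ and $f'$. As these are not collinear, $g$ is identically zero, a contradiction.
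\item
$E_f=E_{f'}=E$. The two edges have four distinct endpoints, and all their endpoints in $S$ lie in $E$. Hence $S\cap E=\{s,s'\}$, $f=us$ and $f'=u's'$, where $u,u'\notin S$. The triangle inequality at the crossing gives $|us'|+|u's|<|us|+|u's'|$. This contradicts the choice of $\sigma(u)$ or of $\sigma(u')$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Putting everything together}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $S$ from Lemma~\ref{lem:skeleton}, and let $H$ be the plane graph given by Lemma~\ref{lem:attach}. It is a spanning subgraph of $G$. Set $\sigma(u)=u$ for $u\in S$.

Consider an edge $pq$ of $G(S)$. By Lemma~\ref{lem:delaunay}, the graph $A(S)$ has a path from $p$ to $q$ inside the disk with diameter $pq$. This disk contains at most $11$ points of $S$, so $d_H(p,q)\le10$.

Now let $uv$ be any edge of $G$. Since $\sigma(u)\in N_S[u]$ and $\sigma(v)\in N_S[v]$, these two points are joined by at most $9$ edges of $G(S)$. Therefore
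\[
d_H(u,v)\le 1+9\cdot10+1=92 .\qedhere
\]
\end{proof}

\subparagraph*{Remarks}
For a generic input, every step of the construction takes polynomial time. The rules of Lemma~\ref{lem:skeleton} are applied at most $|P|$ times, and the family $\mathcal F$ has linear size.

Lemma~\ref{lem:chain} cannot be pushed to $7$ for our point set. The spikes, the links, and a star centred at $c_2$ in each pentagon form a plane $6$-hop spanner of it. On the other side, our upper bound charges ten hops to each of nine skeleton edges, which is probably far from tight. It remains open whether every unit disk graph has a plane $6$-hop spanner.

\end{document}
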